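\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, mathtools}
\usepackage{tikz-cd}
\usepackage{float}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\T}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hG}{\widehat{G}_{\T}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\sP}{\#\mathrm{P}}

\begin{document}

\title[Totally synchronizing graphs]{Totally synchronizing graphs are hard to recognize in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
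We show that for every fixed $k\geq 2$ it is $\coNP$-complete to decide whether all road colorings of a primitive graph of out-degree $k$ are synchronizing, and $\sP$-complete to count the synchronizing ones. The proof adapts the lag construction of Dor-On and Linden, which lowers the degree of a graph, so that Friedman's weights control every coloring of the result. This settles, in each degree, two complexity problems of Gusev and Szyku{\l}a.
\end{abstract}

\maketitle

\section{Introduction}

A directed graph of constant out-degree carries many deterministic automata, one for each way of distributing letters on its edges. The road coloring problem arose from the work of Adler, Goodwyn and Weiss on Markov shifts \cite{AGW77}, and asks whether one of these automata can be reset by a word. After partial results, including those of Friedman \cite{Fri90} and Kari \cite{Kar03}, it was solved by Trahtman \cite{Tra09}. A suitable coloring can be found in quadratic time by an algorithm of B\'eal and Perrin \cite{BP14}.

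Once a good coloring is known to exist, one may ask how many there are, and whether it is possible to make a bad choice at all. To state these questions we fix some language. We write $[k]=\{1,\dots,k\}$.

\begin{definition}
A directed graph $G=(V,E)$ is
\begin{enumerate}
\item \emph{$k$-regular} if every vertex emits exactly $k$ edges;
\item \emph{transitive} if every vertex can be reached from every other;
\item \emph{primitive} if it is transitive and the lengths of its cycles have greatest common divisor $1$.
\end{enumerate}
A \emph{coloring} of a $k$-regular graph is a map $c:E\to[k]$ which is bijective on the edges emitted by each vertex.
\end{definition}

\begin{hypothesis}
All graphs are finite and may have loops and parallel edges. Parallel edges are distinguished from one another, so that a $k$-regular graph has $(k!)^{|V|}$ colorings.
\end{hypothesis}

Given a coloring, a vertex $v$ and a word $\gamma$ in the colors, we denote by $v\cdot\gamma$ the end of the path that starts at $v$ and is colored by $\gamma$. For $S\subseteq V$ we put $S\cdot\gamma=\{v\cdot\gamma \mid v\in S\}$ and $S\cdot\gamma^{-1}=\{v \mid v\cdot\gamma\in S\}$.

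\begin{definition}
The \emph{rank} of a coloring is the least value of $|V\cdot\gamma|$ over all words $\gamma$. A coloring of rank $1$ is \emph{synchronizing}. A $k$-regular graph is \emph{totally synchronizing} if all of its colorings are synchronizing.
\end{definition}

\begin{theorem}[Trahtman \cite{Tra09}]
Every primitive $k$-regular graph has a synchronizing coloring.
\end{theorem}

Gusev and Szyku{\l}a \cite{GS15} studied the proportion of colorings that are synchronizing. They asked for the computational complexity of deciding whether a graph is totally synchronizing, and of computing this proportion. A sufficient condition for total synchronization comes from Friedman's weights \cite{Fri90}, and was investigated by Gusev and Pribavkina \cite{GP16}. Hardness results are known for road coloring under additional requirements, such as a short or prescribed reset word; see Vorel and Roman \cite{VR14a, VR14b}. Those results concern the existence of a good coloring with further properties, whereas here it is a bad coloring that has to be found.

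The closest recent work is the study of totally synchronizing graphs by D'Angeli and Rodaro \cite{DR26}. We claim no priority for hardness of recognition when the degree is allowed to grow with the input. Our purpose is to treat each fixed degree, down to the binary case, and to solve the counting problem as well.

\begin{theorem}\label{t:main}
Fix an integer $k\geq 2$ and a prime $p$ dividing $k$.
\begin{enumerate}
\item Deciding whether a primitive $k$-regular graph is totally synchronizing is $\coNP$-complete.
\item Counting the synchronizing colorings of a primitive $k$-regular graph is $\sP$-complete under Turing reductions.
\item Unless the Exponential Time Hypothesis fails, neither problem can be solved in time $2^{o(n)}$ for graphs with $n$ vertices.
\end{enumerate}
The lower bounds already hold for graphs in which every coloring has rank $1$ or $p$.
\end{theorem}

Since all colorings can be examined in time $2^{O(n)}$, item (3) is optimal up to the constant in the exponent.

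Our way of bounding the degree comes from operator algebras. To construct self-adjoint free semigroupoid algebras, Dor-On and Linden \cite{DL18} replace a vertex of large degree by a chain of vertices of degree $2$, which they call a \emph{lag}. Paths between the original vertices are preserved, and one is left with a road coloring problem on a regular graph. (They work with in-degrees, so our arrows are opposite to theirs.) They need a single good coloring of the new graph. We need to understand all of its colorings, and a lag creates many which have no counterpart in the original graph. We therefore use $p$ lags in parallel and insert short delays in them. The delays serve two purposes. Their lengths adjust the total weight of the graph so that only the ranks $1$ and $p$ can occur, and they force any coloring that treats two of the lags differently to be synchronizing.

The paper has four sections. Section \ref{s:weights} recalls Friedman's theorem and extracts the consequences that we use. In Section \ref{s:lag} we attach a regular graph to a system of tables and determine all of its non-synchronizing colorings. Section \ref{s:main} encodes one-in-three satisfiability by tables, proves Theorem \ref{t:main}, and closes with some remarks.

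\section{Weights and rank}\label{s:weights}

For vertices $u,v$ of a graph, let $A(u,v)$ be the number of edges from $u$ to $v$.

\begin{definition}
A \emph{weight} on a $k$-regular graph is a function $w$ from $V$ to the positive integers such that
\begin{equation}\label{e:weight}
\sum_{u\in V}w(u)A(u,v)=k\,w(v)\qquad\text{for all } v\in V.
\end{equation}
For $S\subseteq V$ we write $w(S)=\sum_{v\in S}w(v)$.
\end{definition}

The definition makes no reference to a coloring. On the other hand, for every coloring and every $S\subseteq V$, summing \eqref{e:weight} over $S$ gives
\begin{equation}\label{e:average}
\sum_{\alpha\in[k]}w(S\cdot\alpha^{-1})=k\,w(S).
\end{equation}
For $v\in V\cdot\gamma$ we call $\{v\}\cdot\gamma^{-1}$ the \emph{fiber} of $\gamma$ over $v$. The following theorem is due to Friedman. We include its short proof, in order to have it in exactly the form we need.

\begin{theorem}[Friedman \cite{Fri90}]\label{t:friedman}
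Let $G$ be a transitive $k$-regular graph with a weight $w$, and fix a coloring of rank $\rho$. If $|V\cdot\gamma|=\rho$, then every fiber of $\gamma$ has weight $w(V)/\rho$.
\end{theorem}

\begin{proof}
Let $\mu$ be the largest weight of a fiber of any word, and call a fiber \emph{heavy} if it has weight $\mu$. Suppose that $S$ is a heavy fiber of $\gamma$ over $v$. Each $S\cdot\alpha^{-1}$ is empty or a fiber of $\alpha\gamma$, so it has weight at most $\mu$. By \eqref{e:average}, all of these sets have weight exactly $\mu$. Inductively, $\delta\gamma$ has a heavy fiber over $v$ for every word $\delta$.

Choose a word $\gamma$ with as many heavy fibers as possible, and let $Y\neq\emptyset$ be the set of vertices over which they lie. Suppose that $u\cdot\gamma\notin Y$ for some vertex $u$. Pick $y\in Y$ and, by transitivity, a word $\delta$ with $y\cdot\delta=u$. By the first paragraph, $\gamma\delta\gamma$ has a heavy fiber over every vertex of $Y$. Its fiber over $u\cdot\gamma$ contains the fiber of $\gamma$ over $y$, and so is heavy too. This contradicts the choice of $\gamma$. Hence all fibers of $\gamma$ are heavy, and $|V\cdot\gamma|=w(V)/\mu$.

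The fibers of an arbitrary word partition $V$ into sets of weight at most $\mu$. There are therefore at least $w(V)/\mu$ of them, with equality only when all are heavy. Thus $\rho=w(V)/\mu$, and the theorem follows.
\end{proof}

\begin{definition}
Given a coloring, two vertices $u,v$ are \emph{apart} if $u\cdot\gamma\neq v\cdot\gamma$ for every word $\gamma$.
\end{definition}

Vertices that are apart are distinct, and their images under any word are again apart. A coloring is synchronizing precisely when no two vertices are apart, since otherwise we may merge vertices two at a time.

\begin{corollary}\label{c:rank}
Let $G$ be a transitive $k$-regular graph with a weight $w$, and fix a coloring of rank $\rho$.
\begin{enumerate}
\item The rank $\rho$ divides $w(V)$, and $\rho\leq w(V)/w(v)$ for every $v\in V$.
\item A set of vertices which are pairwise apart has at most $\rho$ elements.
\item Suppose that $k$ does not divide $w(V)/\rho$, and that there are exactly $\rho$ vertices whose weight is not divisible by $k$. Then these vertices are pairwise apart.
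\end{enumerate}
\end{corollary}

\begin{proof}
Fix $\gamma$ with $|V\cdot\gamma|=\rho$. The fibers of $\gamma$ have integer weight and cover $V$, so (1) follows from Theorem \ref{t:friedman}. Item (2) holds because $\gamma$ is injective on such a set.

For (3), let $L$ be the set of the $\rho$ vertices in question and let $\delta$ be any word. Since $V\cdot\delta\gamma\subseteq V\cdot\gamma$, the word $\delta\gamma$ has exactly $\rho$ fibers. Their common weight is not divisible by $k$, so each of them meets $L$. Hence each contains exactly one vertex of $L$, and $\delta$ is injective on $L$.
\end{proof}

\section{The lag of a system of tables}\label{s:lag}

From now on $k\geq 2$ and a prime $p$ dividing $k$ are fixed, and $\bZ_p$ denotes the integers modulo $p$. Let $Q$ be the product of the primes smaller than $7p$ that do not divide $k$. Let $m_0\geq 1$ be the least integer with $k^{m_0+1}\geq Q+3$. Both numbers depend only on $k$ and $p$.

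\begin{definition}
Let $X$ be a finite set of variables. A \emph{table} is an array with entries in $X$, with $p$ rows indexed by $\bZ_p$ and with $k$ entries in each row. Repetitions are allowed. A \emph{system} is a list $\T=(T_1,\dots,T_m)$ of $m\geq m_0$ tables in which every variable appears at least once.
\end{definition}

A system $\T$ gives rise to a graph $G_{\T}$ with three kinds of vertices.
\begin{itemize}
\item A \emph{hub} $h_i$ for each $i\in\bZ_p$. It emits one edge to each of $t_{i,1},\dots,t_{i,m}$.
\item A \emph{row vertex} $t_{i,j}$ for each $i\in\bZ_p$ and $1\leq j\leq m$. It emits one edge for each entry in row $i$ of $T_j$, ending at that entry.
\item A \emph{variable vertex} $x$ for each $x\in X$. It emits $k/p$ edges to every hub.
\end{itemize}
All vertices other than the hubs have out-degree $k$. We now apply a lag at each hub.

A \emph{delay line} of length $q$ from $u$ to $v$ consists of new vertices $d_1,\dots,d_q$, a single edge from $u$ to $d_1$, and $k$ parallel edges from each of $d_1,\dots,d_{q-1},d_q$ to $d_2,\dots,d_q,v$ respectively. We call $d_1,\dots,d_q$ \emph{delay vertices}. The image of a delay vertex under a color does not depend on the color or on the coloring.

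Let $\ell\geq 3$ be an integer, to be specified shortly. For each $i\in\bZ_p$ we delete the edges emitted by $h_i$, put $s_{i,1}=h_i$, and add vertices $s_{i,2},\dots,s_{i,m+2}$. Each $s_{i,j}$ emits $k-1$ parallel \emph{exit} edges and one \emph{forward} edge, which is the first edge of a delay line. These are arranged as follows.
\begin{enumerate}
\item For $j\leq m$, the exit edges end at $t_{i,j}$, and the delay line has length $2$ and leads to $s_{i,j+1}$.
\item For $j=m+1$, the exit edges end at $h_i$, and the delay line has length $\ell$ and leads to $s_{i,m+2}$.
\item For $j=m+2$, the exit edges end at $h_i$, and the delay line has length $1$ and leads to $h_i$. We denote its only vertex by $e_i$.
\end{enumerate}
The resulting graph $\hG=(V,E)$ is $k$-regular. One of its $p$ lags is shown in Figure \ref{f:lag}.

\begin{figure}[H]
\begin{tikzcd}[column sep=2.1em]
s_{i,1} \arrow[r, dashed, "2"] \arrow[d] &
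s_{i,2} \arrow[r, dashed, "2"] \arrow[d] &
\cdots \arrow[r, dashed, "2"] &
s_{i,m} \arrow[r, dashed, "2"] \arrow[d] &
s_{i,m+1} \arrow[r, dashed, "\ell"] \arrow[dr] &
s_{i,m+2} \arrow[d] \arrow[d, dashed, bend left=60, "1"] \\
t_{i,1} & t_{i,2} & \cdots & t_{i,m} & & h_i
\end{tikzcd}
\caption{The lag at $h_i=s_{i,1}$. A solid arrow stands for $k-1$ exit edges, and a dashed arrow for a delay line of the indicated length.}\label{f:lag}
\end{figure}

To choose $\ell$, consider the integer
\begin{equation}\label{e:N}
N=\sum_{j=1}^{m+2}k^{m+3-j}+2\sum_{j=1}^{m}k^{m+2-j}+2(k^{m+2}-k^2)+\ell k+1 .
\end{equation}
Since $k$ is invertible modulo $Q$, there is a unique $\ell\in\{3,\dots,Q+2\}$ for which $N\equiv 1\pmod Q$. We fix this value. As $N\equiv 1\pmod k$ as well, $N$ has no prime factor smaller than $7p$. Each of the first three terms in \eqref{e:N} is smaller than $2k^{m+2}$, and $\ell k+1\leq (Q+3)k\leq k^{m+2}$ because $m\geq m_0$. Hence
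\begin{equation}\label{e:bound}
N<7k^{m+2}.
\end{equation}

\begin{lemma}\label{l:weight}
The graph $\hG$ is primitive. It has a weight $w$ with $w(V)=pN$ and $w(h_i)=k^{m+2}$, for which $e_0,\dots,e_{p-1}$ are the only vertices whose weight is not divisible by $k$.
\end{lemma}

\begin{proof}
Every vertex leads to a hub. Every hub leads through a row vertex to a variable vertex, and hence to all hubs. Since every variable appears in a table, every vertex can be reached from a hub. So $\hG$ is transitive. A path from $h_i$ to $s_{i,m+2}$ can be closed either by an exit edge or through $e_i$. This gives two cycles whose lengths differ by $1$, so $\hG$ is primitive.

Let $n_j(x)$ be the number of occurrences of $x$ in $T_j$, and set
\begin{gather*}
w(s_{i,j})=k^{m+3-j},\qquad w(t_{i,j})=(k-1)k^{m+2-j},\\
w(x)=\sum_{j=1}^m n_j(x)(k-1)k^{m+1-j}.
\end{gather*}
Give weight $k^{m+2-j}$ to every vertex of the delay line leaving $s_{i,j}$. These are positive integers. We have $w(e_i)=1$, and all other weights are divisible by $k$.

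Equation \eqref{e:weight} is immediate at every vertex other than a hub. For each $i$, the row vertices $t_{i,1},\dots,t_{i,m}$ have total weight $k^{m+2}-k^2$. Since a table has $pk$ entries, the variable vertices have total weight $p(k^{m+2}-k^2)$. The edges ending at $h_i$ come from the variable vertices, from $s_{i,m+1}$, from $s_{i,m+2}$ and from $e_i$. So the left side of \eqref{e:weight} at $h_i$ equals
$$
\frac{k}{p}\cdot p(k^{m+2}-k^2)+(k-1)k^2+(k-1)k+k=k^{m+3}=k\,w(h_i).
$$
Thus $w$ is a weight. Adding up its values gives $w(V)=pN$.
\end{proof}

The weight just constructed restricts every coloring at once.

\begin{lemma}\label{l:hubs}
Every coloring of $\hG$ has rank $1$ or $p$. If the rank is $p$, then
\begin{enumerate}
\item the hubs are pairwise apart, and
\item no variable vertex is apart from a delay vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the rank. By Corollary \ref{c:rank}(1), Lemma \ref{l:weight} and \eqref{e:bound}, we know that $\rho$ divides $pN$ and that $\rho\leq pN/k^{m+2}<7p$. As $N$ has no prime factor smaller than $7p$, it is coprime to $\rho$. Hence $\rho$ divides $p$.

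Suppose that $\rho=p$. Then $w(V)/\rho=N\equiv 1\pmod k$, so the vertices $e_i$ are pairwise apart by Corollary \ref{c:rank}(3). Every color takes $e_i$ to $h_i$, which proves (1).

Suppose that a variable vertex $x$ is apart from a delay vertex $d$, and let $d'$ be the common end of the edges emitted by $d$. Then $x\cdot\alpha$ is apart from $d'$ for every color $\alpha$. As $\alpha$ varies, $x\cdot\alpha$ runs through all the hubs. So the hubs together with $d'$ are $p+1$ vertices which are pairwise apart. This contradicts Corollary \ref{c:rank}(2), and proves (2).
\end{proof}

Next we show that a coloring which is not synchronizing must treat the $p$ lags alike.

\begin{definition}
A coloring of $\hG$ is \emph{aligned at level $j$} if the $p$ forward edges emitted by the vertices $s_{i,j}$, $i\in\bZ_p$, have the same color. It is \emph{aligned} if it is aligned at every level $1\leq j\leq m+2$.
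\end{definition}

\begin{lemma}\label{l:aligned}
A coloring of $\hG$ of rank $p$ is aligned. Moreover, for each $j\leq m$ the row vertices $t_{i,j}$, $i\in\bZ_p$, are pairwise apart.
\end{lemma}

\begin{proof}
We prove by induction on $j$ that the vertices $s_{i,j}$, $i\in\bZ_p$, are pairwise apart and that the coloring is aligned at level $j$. For $j=1$ the vertices are pairwise apart by Lemma \ref{l:hubs}(1).

Assume that the $s_{i,j}$ are pairwise apart but that the coloring is not aligned at level $j$. Then there are $i\neq i'$ and a color $\alpha$ which is carried by the forward edge of $s_{i,j}$ and by an exit edge of $s_{i',j}$. We find a word that takes $s_{i,j}$ to a delay vertex and $s_{i',j}$ to a variable vertex, contradicting Lemma \ref{l:hubs}(2). Let $\beta$ be the color of an exit edge of $h_{i'}$, and let $\delta$ be the color of the forward edge of $h_i$.
\begin{itemize}
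\item If $j\leq m$, use the word $\alpha\beta$. It takes $s_{i,j}$ to the second vertex of its delay line, and takes $s_{i',j}$ through $t_{i',j}$ to a variable vertex.
\item If $j=m+1$, use the word $\alpha\beta\delta$. As $\ell\geq 3$, it takes $s_{i,j}$ to the third vertex of its delay line. It takes $s_{i',j}$ through $h_{i'}$ and $t_{i',1}$ to a variable vertex.
\item If $j=m+2$, use $\alpha\beta\delta$ again. It takes $s_{i,j}$ through $e_i$ and $h_i$ to the first vertex of the delay line leaving $h_i$. It takes $s_{i',j}$ to a variable vertex as in the previous case.
\end{itemize}

Hence the coloring is aligned at level $j$. If $j\leq m+1$, the common color of the forward edges, followed by any word whose length is that of the delay line, takes $s_{i,j}$ to $s_{i,j+1}$ for every $i$. So the vertices $s_{i,j+1}$ are pairwise apart, which completes the induction.

Finally, for $j\leq m$, any color other than that of the forward edges at level $j$ takes $s_{i,j}$ to $t_{i,j}$ for every $i$. This proves the last assertion.
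\end{proof}

What remains is a condition on the edges emitted by the row and variable vertices. Given a coloring, define the \emph{profile} of a variable $x$ to be the map $\omega_x:[k]\to\bZ_p$ determined by $x\cdot\beta=h_{\omega_x(\beta)}$. A profile takes each value exactly $k/p$ times. Conversely, each map with this property arises from exactly $((k/p)!)^p$ colorings of the edges emitted by $x$. We call two profiles \emph{disjoint} if they differ at every color.

\begin{definition}
A coloring of $\hG$ \emph{satisfies} the table $T_j$ if, for every color $\alpha$, the $p$ variables $t_{i,j}\cdot\alpha$, $i\in\bZ_p$, have pairwise disjoint profiles.
\end{definition}

Equivalently, for all colors $\alpha,\beta$ the word $\alpha\beta$ maps the $p$ row vertices of $T_j$ onto the $p$ hubs.

\begin{proposition}\label{p:character}
A coloring of $\hG$ fails to be synchronizing if and only if it is aligned and satisfies every table of $\T$.
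\end{proposition}

\begin{proof}
A coloring which is not synchronizing has rank $p$ by Lemma \ref{l:hubs}. By Lemma \ref{l:aligned} it is aligned, and the row vertices of each table are pairwise apart. Their images under any word $\alpha\beta$ are therefore $p$ distinct hubs, so the table is satisfied.

Conversely, suppose that the coloring is aligned and satisfies every table. Consider the following subsets of $V$, where $i$ runs through $\bZ_p$:
\begin{itemize}
\item the sets $\{s_{i,j}\}_i$ for $1\leq j\leq m+2$, the first of which is the set of hubs;
\item the sets formed by the $p$ delay vertices in one and the same position of the $p$ lags;
\item the sets $\{t_{i,j}\}_i$ and $\{t_{i,j}\cdot\alpha\}_i$ for $j\leq m$ and $\alpha\in[k]$.
\end{itemize}
Each has $p$ elements. Every color maps each of them onto a set in the list. For the first kind this is alignment, for the second it holds by construction, and for the third it holds because the tables are satisfied. Hence the image of the set of hubs under any word has $p$ elements, and the coloring is not synchronizing.
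\end{proof}

\begin{example}\label{ex:binary}
Let $k=p=2$. There are just two profiles, and they are disjoint, so a profile is a Boolean value. Fix the values of the variables, and consider a table with rows $(x,y)$ and $(z,u)$. Its two row vertices can be colored in four ways. A coloring satisfies the table when each color leads from the two rows to opposite values. This is possible precisely when two of the four entries take each value. In that case all four colorings satisfy the table if $x$ and $y$ have the same value, and exactly two of them do otherwise.
\end{example}

\section{Totally synchronizing graphs}\label{s:main}

We now express a hard problem by tables and prove the main theorem.

An instance $\Phi$ of \emph{positive one-in-three satisfiability} consists of a set $Y$ of variables and a list of $q$ triples of variables, called clauses. We may assume that every variable appears in a clause. A \emph{solution} is a map $f:Y\to\{0,1\}$ such that $f(x)+f(y)+f(z)=1$ for each clause $(x,y,z)$.

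Deciding whether a solution exists is $\NP$-complete \cite{Sch78}, and counting solutions is $\sP$-complete \cite{CH96}. The standard reduction from 3-SAT increases the size of a formula by only a constant factor. Hence, by the sparsification lemma \cite{IPZ01}, the Exponential Time Hypothesis excludes an algorithm running in time $2^{o(q)}$.

Given $\Phi$, let $X=Y\sqcup\{a_i\mid i\in\bZ_p\}$. The new variables $a_i$ will act as constants. The system $\T(\Phi)$ begins with $m_0$ copies of the \emph{reference table}, in which all entries of row $i$ are $a_i$. Each clause $(x,y,z)$ then contributes the following tables.

If $k\geq 3$, it contributes one table. Its row $0$ is
$$
(x,\,y,\,z,\,a_0,\,\dots,\,a_0),
$$
with $k-3$ copies of $a_0$. For $i\neq 0$, its row $i$ is
$$
(a_{i+1},\,a_i,\,\dots,\,a_i),
$$
with $k-1$ copies of $a_i$.

If $k=2$, it contributes the three tables
$$
\begin{pmatrix}x&y\\ z&a_1\end{pmatrix},\qquad
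\begin{pmatrix}y&z\\ x&a_1\end{pmatrix},\qquad
\begin{pmatrix}z&x\\ y&a_1\end{pmatrix}.
$$

\begin{lemma}\label{l:clause}
Fix profiles for all variables in $X$, with the profiles $\omega_{a_i}$ pairwise disjoint, and fix a clause $(x,y,z)$. The row vertices of the tables of this clause can be colored so as to satisfy those tables if and only if one of $\omega_x,\omega_y,\omega_z$ equals $\omega_{a_1}$ and the other two equal $\omega_{a_0}$. The number of such colorings is then
$$
\kappa=\begin{cases}16&\text{if } k=2,\\ k\,((k-1)!)^p&\text{if } k\geq 3.\end{cases}
$$
\end{lemma}

\begin{proof}
Suppose that $k=2$. Then $\omega_{a_0}$ and $\omega_{a_1}$ are the only profiles. By Example \ref{ex:binary}, each of the three tables can be satisfied precisely when exactly one of $x,y,z$ has profile $\omega_{a_1}$. In that case the two entries in the top row have equal profiles for exactly one of the three tables. So there are $4\cdot2\cdot2=16$ colorings.

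Now let $k\geq 3$, and suppose that the table is satisfied. For each color $\alpha$, the entries selected by $\alpha$ in the rows $i\neq 0$ are $p-1$ distinct variables among the $a_i$. At any color, the $p$ profiles $\omega_{a_i}$ take all $p$ values. So the entry selected by $\alpha$ in row $0$ must have the profile of the one remaining $a_i$. It follows that each $\omega_{a_i}$ is the profile of exactly $k$ entries of the table, and that no other profile occurs.

The rows $i\neq0$ together contain $a_0$ once, contain $a_1$ exactly $k-1$ times, and contain every other $a_i$ exactly $k$ times. Hence row $0$ has one entry of profile $\omega_{a_1}$ and $k-1$ entries of profile $\omega_{a_0}$. This is the stated condition on $x,y,z$.

Conversely, assume this condition. Then for every $i\in\bZ_p$, row $i$ has one \emph{special} entry of profile $\omega_{a_{i+1}}$ and $k-1$ entries of profile $\omega_{a_i}$. Given a coloring of the row vertices and a color $\alpha$, let $I\subseteq\bZ_p$ be the set of rows in which $\alpha$ selects the special entry. If $i\in I$ and $i+1\notin I$, then the profile $\omega_{a_{i+1}}$ is selected twice. If there is no such $i$, then $I$ is empty or all of $\bZ_p$, and the selected profiles are pairwise disjoint. So the table is satisfied if and only if the $p$ edges to the special entries have the same color. There are $k\,((k-1)!)^p$ such colorings.
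\end{proof}

\begin{proposition}\label{p:count}
Given $\Phi$, one can compute in polynomial time a primitive $k$-regular graph $G_\Phi$ with $O(q+1)$ vertices and a positive integer $C_\Phi$ with the following properties. Every coloring of $G_\Phi$ has rank $1$ or $p$, and the number of non-synchronizing colorings is $C_\Phi$ times the number of solutions of $\Phi$.
\end{proposition}

\begin{proof}
Let $G_\Phi$ be the graph $\hG$ for $\T=\T(\Phi)$. The number $m$ of tables is at most $m_0+3q$, we have $|X|\leq 3q+p$, and $\ell\leq Q+2$ is easily computed from \eqref{e:N}. So $G_\Phi$ has $O(q+1)$ vertices and is constructed in polynomial time. It is primitive and has the stated ranks by Lemmas \ref{l:weight} and \ref{l:hubs}.

We count the colorings described in Proposition \ref{p:character}. There are $(k\,((k-1)!)^p)^{m+2}$ aligned ways to color the edges emitted by the vertices $s_{i,j}$. The edges emitted by the $p(2m+\ell+1)$ delay vertices may be colored arbitrarily. Neither choice affects whether a table is satisfied.

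A reference table is satisfied precisely when the profiles $\omega_{a_i}$ are pairwise disjoint, whatever the coloring of its $p$ row vertices. Let $\Lambda$ be the number of ordered $p$-tuples of pairwise disjoint profiles. It depends only on $k$ and $p$, and it is positive, as the maps $\beta\mapsto\beta+i \pmod p$ show.

Fix such a tuple. Every variable of $Y$ appears in a clause. So by Lemma \ref{l:clause}, all the remaining tables can be satisfied if and only if there is a solution $f$ of $\Phi$ with
$$
\omega_y=\omega_{a_{f(y)}}\qquad\text{for all } y\in Y.
$$
This solution is unique, since $\omega_{a_0}\neq\omega_{a_1}$. For each solution, the profiles are realized by $((k/p)!)^{p|X|}$ colorings at the variable vertices. Different clauses have different row vertices, so each clause contributes an independent factor $\kappa$. The assertion therefore holds with
$$
C_\Phi=\big(k\,((k-1)!)^p\big)^{m+2}\,(k!)^{p(2m+\ell+1+m_0)}\,\Lambda\,((k/p)!)^{p|X|}\,\kappa^{q}.
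$$
This integer has $O(q+1)$ digits and can be computed in polynomial time.
\end{proof}

\medskip

\noindent{\bf Theorem \ref{t:main}} (Totally synchronizing graphs){\bf .} \emph{Fix an integer $k\geq 2$ and a prime $p$ dividing $k$.}
\begin{enumerate}
\item \emph{Deciding whether a primitive $k$-regular graph is totally synchronizing is $\coNP$-complete.}
\item \emph{Counting the synchronizing colorings of a primitive $k$-regular graph is $\sP$-complete under Turing reductions.}
\item \emph{Unless the Exponential Time Hypothesis fails, neither problem can be solved in time $2^{o(n)}$ for graphs with $n$ vertices.}
\end{enumerate}
\emph{The lower bounds already hold for graphs in which every coloring has rank $1$ or $p$.}

\begin{proof}
Whether two vertices are apart under a given coloring is a reachability question on pairs of vertices. So it can be tested in polynomial time whether a coloring is synchronizing. Hence the first problem is in $\coNP$ and the second is in $\sP$.

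By Proposition \ref{p:count}, the graph $G_\Phi$ is totally synchronizing if and only if $\Phi$ has no solution. This proves (1). If $G_\Phi$ has $n$ vertices and $\sigma$ synchronizing colorings, then $\Phi$ has exactly
$$
\frac{(k!)^n-\sigma}{C_\Phi}
$$
solutions, which proves (2). Since $n=O(q+1)$, an algorithm running in time $2^{o(n)}$ for either problem would decide positive one-in-three satisfiability in time $2^{o(q)}$. This proves (3). The last assertion holds because only the graphs $G_\Phi$ were used.
\end{proof}

\begin{remark}
The hardness in item (2) is a matter of exact counting. A non-synchronizing coloring of $\hG$ is aligned, so such colorings make up a proportion of at most $k^{-(p-1)(m+2)}$ of all colorings. For an arbitrary graph, the proportion of synchronizing colorings can be estimated within an additive error by random sampling. Our graphs therefore give no information about the smallest possible value of this proportion, which is the subject of a separate conjecture in \cite{GS15}.
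\end{remark}

\begin{remark}
The requirement that $p$ divide $k$ enters when each variable vertex sends the same number of edges to every hub. Parallel edges enter through the delay lines. In Lemma \ref{l:hubs}(2) it is essential that one vertex ignores the color being read while another is sent by the colors to all of the hubs. We do not know whether Theorem \ref{t:main} holds for graphs without parallel edges.
\end{remark}

\end{document}
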